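# Dynamic Averaging on Regular Networks: The Load Gap Is the Range of the Gaussian Free Field up to a Logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-run gap between the largest and the smallest load in dynamic averaging load balancing, on every connected regular graph. At each step, the endpoints of a random edge average their loads and a new item of bounded weight arrives. On $n$ nodes, we show that the law of the gap is within $O(\log n)$, in Wasserstein distance, of the law of the range of a Gaussian free field. The constant is absolute, and the order of this error is optimal. Consequently, the expected gap is of order $\sqrt{t_{\rm cov}/n}+\log n$, where $t_{\rm cov}$ is the cover time of the graph. On the cycle with unit loads, the expected gap is $\sqrt{\pi n/2}+O(\log n)$, which proves a conjecture of Alistarh, Nadiradze, and Sabour. On the two-dimensional torus it is $\Theta(\log n)$. The results extend to indivisible tokens.

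**Keywords:** Load balancing, consensus+innovations, randomized gossip, Gaussian free field, cover time, log-moment generating function.

## I. Introduction

Suppose that $n$ processors, joined by a regular graph, receive an endless stream of work. At each step an edge is drawn at random, a new item is delivered to its endpoints, and the two endpoints share their total load equally. Averaging flattens the load profile, while the arrivals roughen it. Performance is measured by the *gap*, the difference between the largest and the smallest load.

Alistarh, Nadiradze, and Sabour [2] studied this process on the cycle. They proved that the expected gap is $O(\sqrt n\log n)$ and that its second moment is $\Omega(n)$ in the long run. They conjectured that the expected gap is $\Theta(\sqrt n)$, and asked about other graphs, in particular grids.

This paper proves the conjecture for bounded loads and finds the order of the gap on every regular graph. Up to an additive $O(\log n)$, the gap is distributed as the range of a Gaussian free field on the graph. The logarithm has a cause of its own: some node goes a long time without communicating and falls behind. There are therefore two regimes. When $t_{\rm cov}\gg n\log^2 n$, the free field determines the gap, including its leading constant. When $t_{\rm cov}=O(n\log^2n)$, the gap is of order $\log n$, as on the complete graph.

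Our method comes from the analysis of consensus+innovations detection by Bajović, Jakovetić, Moura, Xavier, and Sinopoli [1]. They write a node's state as a sum of innovations weighted by backward products of averaging matrices, and split the sum at the last *successful averaging*. The recent terms are bounded through the log-moment generating function (LMGF), as if no averaging had occurred. The older terms are compared with an ideal system.

In [1] the network is fixed, and success means that the product is close to the ideal consensus matrix. On a large cycle this takes order $n^3$ steps, far too long for our purpose. We make two changes. We declare success as soon as every row of the product has entries at most $3/d$, where $d$ is the degree; this takes $O(n\log n)$ steps on every regular graph. We then compare the older terms with the *mean* dynamics. The main new estimate, Lemma 7, shows that the total squared error of this comparison has an exponential tail with absolute constants.

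**Brief review of the literature.** The best bounds known to us are due to Berenbrink, Hintze, Hosseinpour, Kaaser, and Rau [3]. They treat regular graphs, several matching models, and indivisible items, and bound the gap through hitting times and the spectral gap. For the single-edge process they obtain $O(\sqrt{n\log n})$ on the cycle and $O(\log^{3/2}n)$ on the two-dimensional torus. Like them, we use effective resistances to control sums of squared rows. Balancing without arrivals is treated in [6]. In the related two-choice process [4], [5], an item goes to the lighter endpoint and is never moved. Free field behavior has been suggested for that process [5], but our results do not apply to it.

Several of our tools are known. That linear averaging with Gaussian noise leads to the free field goes back to the harness processes of [11]. The energy identity for random averaging is in [7], and its rows were compared with the heat flow on tori and lattices in [8], [9]. Concentration given the averaging schedule is also used in [10]. Lindeberg replacement with a smoothed maximum is from [12], [13], and the spectral argument in the Appendix follows [14].

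**Paper outline.** Section II describes the model, the Gaussian benchmark, and the backward representation. Section III states and proves the main results. Section IV applies them to standard networks, Section V treats indivisible tokens, and Section VI concludes.

**Notation.** We write $\mathbf 1$ for the all-ones vector, $\delta_u$ for the $u$-th coordinate vector, and $J=\mathbf 1\mathbf 1^\top/n$. The Euclidean norm is $\|\cdot\|$, the pseudoinverse of $A$ is $A^+$, and $\operatorname{osc}(h)=\max_uh_u-\min_uh_u$. For real random variables, $d_W(A,B)$ is the supremum of $|\mathbb E\varphi(A)-\mathbb E\varphi(B)|$ over 1-Lipschitz functions $\varphi$. The letters $C,c$ denote positive absolute constants that may change from line to line.

## II. Problem formulation

### A. Network and load model

Let $G$ be a simple, connected, $d$-regular graph with $n\ge3$ nodes and edge set $E$. For an edge $e=\{u,v\}$, fix an orientation and put
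$$g_e=\delta_u-\delta_v,\qquad \nabla_eh=\langle g_e,h\rangle,\qquad W_e=I-\tfrac12g_eg_e^\top .$$
The matrix $W_e$ averages coordinates $u$ and $v$. It is doubly stochastic and is an orthogonal projection. Starting from $x(0)=0$, the loads evolve by
$$x(k)=W_{e(k)}\,x(k-1)+w(k)\,a(k),\qquad \operatorname{Gap}(k)=\operatorname{osc}(x(k)).\tag{1}$$

**Assumption 1.** The triples $(e(k),a(k),w(k))$ are i.i.d., and the following hold.

(a) The edge $e(k)$ is uniform on $E$.

(b) The weight $w(k)\in[0,1]$ is independent of $(e(k),a(k))$. We write $\mu=\mathbb Ew(k)>0$ and $\sigma^2=\mathbb Ew(k)^2$.

(c) The arrivals are of one of two types. With *edge arrivals*, $a(k)=(\delta_u+\delta_v)/2$, where $e(k)=\{u,v\}$. With *node arrivals*, $a(k)=\delta_z$ for a uniform node $z$ independent of $e(k)$.

Assumption 1 is in force throughout. Edge arrivals give the process of [2], and unit loads correspond to $\mu=\sigma=1$.

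### B. Mean dynamics and the Gaussian free field

Let $L=\sum_eg_eg_e^\top$ be the Laplacian and let $H=L/d$. The eigenvalues of $H$ lie in $[0,2]$; let $\gamma$ be the smallest positive one. The mean averaging matrix is
$$P=\mathbb EW_{e(k)}=I-H/n .$$

Our benchmark is the centered Gaussian vector $\eta$ with covariance $H^+/2$. It is a Gaussian free field, normalized so that
$$\mathbb E(\eta_u-\eta_v)^2=\tfrac d2R_{\rm eff}(u,v),$$
where $R_{\rm eff}$ is the effective resistance with unit edge conductances. Put $\mathcal R(G)=\mathbb E\operatorname{osc}(\eta)$.

Let $p_t=\max_u(P^t-J)_{uu}$. The matrix $P^t-J$ is positive semidefinite, so all its entries are at most $p_t$ in absolute value. Also, $p_t$ is nonincreasing. The next lemma is proved in the Appendix.

**Lemma 1.** We have $\gamma\ge1/(80n^2)$ and $\frac1n\sum_{t\ge0}p_t^2\le C\log n$.

### C. Backward representation and the LMGF

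Let $(e_t,a_t,w_t)_{t\ge1}$ be i.i.d. triples as in Assumption 1, with natural filtration $(\mathcal F_t)$. Write $W_t=W_{e_t}$ and $\zeta_t=w_t(a_t-\mathbf 1/n)$. By regularity, $\mathbb E\zeta_t=0$, and a direct computation gives
$$\Sigma:=\mathbb E\zeta_t\zeta_t^\top=\frac{\sigma^2}n(I-J-\rho H)\preceq\frac1nI.\tag{2}$$
Here $\rho=1/2$ for edge arrivals and $\rho=0$ for node arrivals. Define $\Phi_0=I$ and
$$\Phi_t=W_1\cdots W_t,\qquad X_k=\sum_{t=0}^{k-1}\Phi_t\zeta_{t+1}.$$
Unrolling (1) and reversing the order of the steps shows that $(I-J)x(k)$ has the law of $X_k$. Thus $t$ measures the age of an item.

Row $u$ of $\Phi_t$ is the probability vector $m_t^u=W_t\cdots W_1\delta_u$. Any sequence of probability vectors with $m_{t+1}=W_{t+1}m_t$ satisfies
$$\|m_{t+1}\|_\infty\le\|m_t\|_\infty,\qquad \|m_t\|^2-\|m_{t+1}\|^2=\tfrac12(\nabla_{e_{t+1}}m_t)^2.\tag{3}$$

**Lemma 2.** The martingale $X_k$ converges in $L^2$ to a limit $X$. Put $\operatorname{Gap}_\infty=\operatorname{osc}(X)$. Then $\mathbb E\operatorname{Gap}(k)$ increases to $\mathbb E\operatorname{Gap}_\infty$, and
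$$d_W(\operatorname{Gap}(k),\operatorname{Gap}_\infty)\le2\quad\text{for } k\ge k_0:=(n/\gamma)\log(n/\gamma).$$

*Proof.* Since $\mathbb EW_t^2=P$, we have $\mathbb E\|m_t^u-\mathbf 1/n\|^2\le(1-\gamma/n)^t$. By (2) and $\zeta_{t+1}\perp\mathbf 1$, it follows that $\mathbb E\|\Phi_t\zeta_{t+1}\|^2\le(1-\gamma/n)^t$. So $X$ exists, and
$$\mathbb E\|X-X_k\|^2\le(n/\gamma)(1-\gamma/n)^k,$$
which is at most 1 for $k\ge k_0$. Monotonicity holds because $\operatorname{osc}$ is convex. ∎

**Lemma 3.** For each node $u$ and each $t\ge0$, let $h_t^u$ be an $\mathcal F_t$-measurable vector with $\operatorname{osc}(h_t^u)\le2$. Put
$$Q_u=\frac1n\sum_t\|h_t^u\|^2,\qquad S_u=\sum_t\langle h_t^u,\zeta_{t+1}\rangle .$$
If $\lambda\in(0,1/2]$ and $\mathbb Ee^{\lambda^2Q_u}\le A$ for every $u$, then
$$\mathbb E\max_u|S_u|\le\frac2\lambda\log(2n\sqrt A).$$

*Proof.* We have $|\langle h,\zeta_t\rangle|\le\operatorname{osc}(h)$, and $e^y\le1+y+y^2$ for $|y|\le1$. With (2), this bounds the LMGF:
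$$\log\mathbb Ee^{\pm\lambda\langle h,\zeta_t\rangle}\le\lambda^2\|h\|^2/n\qquad\text{if }\operatorname{osc}(h)\le2 .$$
The series $S_u$ converges because $\mathbb EQ_u<\infty$. Successive conditioning and Fatou's lemma give $\mathbb Ee^{\pm\lambda S_u-\lambda^2Q_u}\le1$. By Cauchy–Schwarz, $\mathbb Ee^{\pm\lambda S_u/2}\le\sqrt A$. Sum over $u$ and both signs, and apply Jensen's inequality. ∎

## III. Main results: The gap on an arbitrary regular network

### A. Statement of main results

**Theorem 4.** On every connected regular graph with $n\ge3$ nodes:

(a) $d_W\big(\operatorname{Gap}_\infty,\ \sigma\operatorname{osc}(\eta)\big)\le C\log n$;

(b) $\mathbb E\operatorname{Gap}_\infty\ge c\,\mu\log n$.

The constants do not depend on the graph, its degree, or the law of the weights.

Let $t_{\rm cov}$ be the expected cover time of simple random walk on $G$, from the worst starting node.

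**Corollary 5.**

(a) For every $k$, we have $\mathbb E\operatorname{Gap}(k)\le\sigma\mathcal R(G)+C\log n\le C\sqrt n$. For $k\ge k_0$, Theorem 4(a) also holds with $\operatorname{Gap}(k)$ in place of $\operatorname{Gap}_\infty$.

(b) With implied constants depending only on $\mu$,
$$\mathbb E\operatorname{Gap}_\infty\asymp\sqrt{t_{\rm cov}/n}+\log n .$$

(c) For a fixed weight law, along any sequence of regular graphs with $t_{\rm cov}/(n\log^2n)\to\infty$,
$$\mathbb E\operatorname{Gap}_\infty=(1+o(1))\,\sigma\mathcal R(G).$$

**Remark.** The error in Theorem 4(a) cannot be $o(\log n)$. On the complete graph $\mathcal R(G)=O(\sqrt{\log n})$, while part (b) still applies.

### B. Proofs of the main results

*Proof of Theorem 4(a).* We split $X$ at an age by which averaging has succeeded. We then replace the random matrices by their mean, and finally replace the arrivals by Gaussian vectors.

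**Successful averaging.** Put $\tau=\lceil10n\log n\rceil$ and
$$\mathcal A=\{\|m_\tau^u\|_\infty\le3/d\ \text{ for all }u\}\in\mathcal F_\tau .$$
By (3), on $\mathcal A$ the rows obey the same bound at all greater ages.

**Lemma 6.** $\mathbb P(\mathcal A^c)\le n^{-2}$.

*Proof.* For a probability vector $m$, let $\psi(m)=\sum_v(m_v-2/d)_+^2$. By convexity, no averaging step increases $\psi$.

Call $v$ *heavy* if $m_v>2/d$, and *light* otherwise. Fewer than $d/2$ nodes are heavy, so every heavy node has at least $d/2$ light neighbors. Averaging a heavy node $v$ with a light node lowers $\psi$ by at least $(m_v-2/d)^2/2$. Each edge is chosen with probability $2/(nd)$. Therefore
$$\mathbb E[\psi(m^u_{t+1})\mid\mathcal F_t]\le\Big(1-\frac1{2n}\Big)\psi(m^u_t),$$
and $\mathbb E\psi(m_\tau^u)\le n^{-5}$. If $\|m\|_\infty>3/d$, then $\psi(m)>d^{-2}$. Markov's inequality and a union bound give $\mathbb P(\mathcal A^c)\le nd^2n^{-5}\le n^{-2}$. ∎

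**Fluctuations after success.** The next lemma compares a row with its mean evolution over the whole infinite horizon.

**Lemma 7.** Let $m_0$ be a probability vector and let $m_{t+1}=W_{t+1}m_t$. Put
$$b_t=m_t-P^tm_0,\qquad Q=\frac1n\sum_{t\ge0}\|b_t\|^2 .$$

(a) $\mathbb EQ\le d/2$.

(b) If $\|m_0\|_\infty\le3/d$, then $\mathbb P(Q>\ell)\le2e^{-\ell/400}$ for all $\ell>0$.

*Proof.* For $b\perp\mathbf 1$, write $\|b\|_*^2=\langle b,H^+b\rangle$. Since $I-P^2=(H/n)(2I-H/n)$ and $H/n\preceq I$,
$$\|b\|_*^2-\|Pb\|_*^2\ge\|b\|^2/n.\tag{4}$$
For every edge $e$, we have $\|g_e\|_*^2=dR_{\rm eff}(e)\le d$.

Fix $t$, write $e=e_{t+1}$, and let a bar denote conditional expectation given $\mathcal F_t$. Put
$$\Delta=(\nabla_em_t)^2,\qquad U=-\tfrac12(\nabla_em_t)g_e,\qquad N=2\langle H^+Pb_t,U\rangle .$$
Then $b_{t+1}=Pb_t+U-\bar U$ and $\|U\|_*^2\le d\Delta/4$. Define
$$S_t=\|b_t\|_*^2+\frac1n\sum_{s<t}\|b_s\|^2,$$
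so that $S_0=0$ and $Q\le\sup_tS_t$. By (4),
$$S_{t+1}-S_t\le N-\bar N+\|U-\bar U\|_*^2.\tag{5}$$

The conditional mean of the right side is at most $d\bar\Delta/4$. By (3), the variables $\Delta$ sum to at most 2 over all steps. Hence $\mathbb ES_t\le d/2$, which proves (a).

For (b), we bound $\nabla_eH^+Pb_t$ in two ways. First, by Cauchy–Schwarz,
$$(\nabla_eH^+Pb_t)^2\le\|g_e\|_*^2\,\|Pb_t\|_*^2\le dS_t .$$
Second, $L^+g_e$ is the potential of a unit current between the endpoints of $e$. By the maximum principle, its oscillation is $R_{\rm eff}(e)\le1$. The vector $Pb_t$ is a difference of two probability vectors, so
$$|\nabla_eH^+Pb_t|=d\,|\langle L^+g_e,Pb_t\rangle|\le d .$$

Put $B=\min(\ell,d)$. On $\{S_t\le\ell\}$, these two bounds, together with $\|m_t\|_\infty\le3/d$, give
$$N^2\le dB\Delta,\qquad \Delta\le9/d^2,\qquad |N|\le3.\tag{6}$$
By convexity, we also have $\|U-\bar U\|_*^2\le d(\Delta+\bar\Delta)/2$. Set
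$$\lambda=\frac1{200},\qquad\theta=8\lambda d+12\lambda^2dB,\qquad\Psi_t=\exp\big(\lambda S_t+\theta\|m_t\|^2\big).$$
By (3) and (5), $\Psi_{t+1}\le\Psi_te^\Theta$, where
$$\Theta=\lambda(N-\bar N)+\frac{\lambda d}2(\Delta+\bar\Delta)-\frac\theta2\Delta .$$

Since $d\ge2$, we have $\theta/d^2\le4\lambda+12\lambda^2<1/27$. On $\{S_t\le\ell\}$, (6) therefore gives $|\Theta|\le1$, and
$$\mathbb E[\Theta\mid\mathcal F_t]=\Big(\lambda d-\frac\theta2\Big)\bar\Delta,$$
$$\mathbb E[\Theta^2\mid\mathcal F_t]\le\Big(3\lambda^2dB+27\lambda^2+\frac{27\theta^2}{4d^2}\Big)\bar\Delta\le\Big(3\lambda^2dB+\lambda d+\frac\theta4\Big)\bar\Delta .$$
By the choice of $\theta$, the two right sides sum to zero. As $e^\Theta\le1+\Theta+\Theta^2$, the process $\Psi_t$, stopped when $S_t$ first exceeds $\ell$, is a supermartingale.

Finally, $\|m_0\|^2\le3/d$ gives $\Psi_0\le\exp(24\lambda+36\lambda^2\ell)$. The maximal inequality yields
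$$\mathbb P\Big(\sup_tS_t>\ell\Big)\le\exp(24\lambda+36\lambda^2\ell-\lambda\ell)\le2e^{-\ell/400}.\qquad∎$$

**Reduction to the mean dynamics.** Define
$$Y=\sum_{j\ge0}P^j\zeta_{\tau+j+1},\qquad Z_u=\sum_{j\ge0}\langle m^u_{\tau+j}-P^jm_\tau^u,\ \zeta_{\tau+j+1}\rangle .$$
Then $Y$ is independent of $\mathcal F_\tau$, and
$$X=X_\tau+\Phi_\tau Y+Z.\tag{7}$$

For the recent part $X_\tau$, we use only that the rows lie in the simplex, where $\|m\|^2\le1$. Lemma 3, with $\lambda=1/2$ and $Q_u\le\tau/n$, gives
$$\mathbb E\|X_\tau\|_\infty\le C\log n.\tag{8}$$

For $Z$, condition on $\mathcal F_\tau$ and apply Lemma 7 with $m_0=m_\tau^u$. Call the resulting sum $Q_u$. There are two cases.

- On $\mathcal A$, Lemma 7(b) gives $\mathbb E[e^{Q_u/800}\mid\mathcal F_\tau]\le3$. Lemma 3 with $\lambda=1/30$ then gives $\mathbb E[\|Z\|_\infty\mid\mathcal F_\tau]\le C\log n$.
- On $\mathcal A^c$, Lemma 7(a) and (2) give $\mathbb E[\|Z\|^2\mid\mathcal F_\tau]\le nd/2\le n^2$.

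Combining the cases by Lemma 6, we obtain
$$\mathbb E\|Z\|_\infty\le C\log n.\tag{9}$$

It remains to remove $\Phi_\tau$ from (7). This matrix is stochastic, so $\operatorname{osc}(\Phi_\tau Y)\le\operatorname{osc}(Y)$ always. In the other direction, independence and Jensen's inequality give
$$\mathbb E\operatorname{osc}(\Phi_\tau Y)\ge\mathbb E\operatorname{osc}(P^\tau Y).$$
Now $Y$ has the law of $\sum_{j<\tau}P^j\zeta_{j+1}+P^\tau Y$, and the first sum obeys the bound (8) by the same argument. Hence $\mathbb E\operatorname{osc}(Y)\le\mathbb E\operatorname{osc}(P^\tau Y)+C\log n$.

The nonnegative variable $\operatorname{osc}(Y)-\operatorname{osc}(\Phi_\tau Y)$ thus has mean at most $C\log n$. Together with (7)–(9), this proves
$$\mathbb E\,|\operatorname{osc}(X)-\operatorname{osc}(Y)|\le C\log n.\tag{10}$$

**Gaussian replacement.** Let $\chi_1,\chi_2,\dots$ be i.i.d. $\mathcal N(0,\Sigma)$ vectors, independent of everything else, and put $\widetilde Y=\sum_{t\ge0}P^t\chi_{t+1}$.

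**Lemma 8.** $d_W(\operatorname{osc}(Y),\operatorname{osc}(\widetilde Y))\le C\log n$.

*Proof.* Let $\varphi$ be 1-Lipschitz, and let $\widetilde\varphi$ be its convolution with the standard normal density. Then $|\varphi-\widetilde\varphi|\le1$, and the first four derivatives of $\widetilde\varphi$ are bounded by $C$. Put
$$s(y)=\log\sum_{u,v}e^{y_u-y_v},\qquad F=\widetilde\varphi\circ s,\qquad\pi_y(u,v)=e^{y_u-y_v-s(y)} .$$
Since $\operatorname{osc}(y)\le s(y)\le\operatorname{osc}(y)+2\log n$, it suffices to bound $|\mathbb EF(Y)-\mathbb EF(\widetilde Y)|$.

The derivatives of $s$ at $y$ in a direction $z$ are the cumulants of $z_u-z_v$ under the probability measure $\pi_y$. The chain rule and Hölder's inequality give
$$|\partial_z^jF(y)|\le C\sum_{u,v}\pi_y(u,v)|z_u-z_v|^j,\qquad j=3,4.\tag{11}$$
Moreover, $\pi_{y+rz}\le e^{2\operatorname{osc}(z)}\pi_y$ for $r\in[0,1]$.

Truncate both series, and exchange their terms one at a time. At index $t$, let $y$ be the sum of the other terms, which is independent of the two terms being exchanged. Expand $F(y+z)$ around $y$. The terms of order at most two have the same expectation for $z=P^t\zeta$ and for $z=P^t\chi$.

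For $z=P^t\zeta$, we have $\operatorname{osc}(z)\le\min(1,2p_t)$. By (2), for all $u,v$,
$$\mathbb E(z_u-z_v)^2\le\frac1n\|P^t(\delta_u-\delta_v)\|^2\le\frac{4p_t}n .$$
By (11), the expected third-order remainder is at most
$$Cp_t\,\mathbb E\sum_{u,v}\pi_y(u,v)(z_u-z_v)^2\le Cp_t^2/n .$$

For $z=P^t\chi$, the third-order term has mean zero by symmetry. Each coordinate of $z$ is Gaussian with variance at most $p_t/n$. By (11), the expected fourth-order remainder is at most
$$C\,\mathbb E\operatorname{osc}(z)^4\le C\Big(\frac{p_t\log n}n\Big)^2\le Cp_t^2/n .$$

The sum of these errors over $t$ is at most $C\log n$, by Lemma 1. The truncation can be removed because $F$ is Lipschitz and both series converge in $L^2$. ∎

We finally compare $\widetilde Y$ with $\sigma\eta$. Both are orthogonal to $\mathbf 1$, and both covariances are diagonal in an eigenbasis of $H$. At an eigenvalue $\alpha\in(0,2]$, their variances are respectively
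$$v_1=\frac{\sigma^2(1-\rho\alpha)}{\alpha(2-\alpha/n)},\qquad v_2=\frac{\sigma^2}{2\alpha},$$
so that
$$|v_1-v_2|=\frac{\sigma^2|1/n-2\rho|}{2(2-\alpha/n)}\le\frac12 .$$
Construct both vectors from the same standard normal coefficients. Since $(\sqrt{v_1}-\sqrt{v_2})^2\le|v_1-v_2|$, their difference has covariance at most $I/2$. Hence $\mathbb E\|\widetilde Y-\sigma\eta\|_\infty\le\sqrt{\log 2n}$. With (10) and Lemma 8, this proves Theorem 4(a). ∎

*Proof of Theorem 4(b).* For $n\le5$, use $\mathbb E\operatorname{Gap}_\infty\ge\mathbb E\operatorname{Gap}(1)\ge\mu/2$. Now let $n\ge6$.

Say that step $t$ *touches* the endpoints of $e_t$ and the support of $a_t$. A step touches at most three nodes, and it touches a given node with probability at most $3/n$. Let $T$ be the first time at which at most three nodes remain untouched. At least one node then remains; let $v$ be the first such node in a fixed order.

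For $t\le T$, we have $m_t^v=\delta_v$. Therefore
$$(X_T)_v=-\frac1n\sum_{t=1}^Tw_t .$$
The stopping time $T$ is independent of the weights, the node $v$ is $\mathcal F_T$-measurable, and $\mathbb E[X\mid\mathcal F_T]=X_T$. Since the coordinates of $X$ sum to zero,
$$\mathbb E\operatorname{Gap}_\infty\ge-\mathbb E[(X)_v]=\mu\,\mathbb ET/n .$$

For each $1\le i\le\lfloor n/3\rfloor-1$, the number of untouched nodes visits the set $\{3i+1,3i+2,3i+3\}$ before time $T$. While there, it changes with probability at most $9(i+1)/n$ per step. Thus
$$\mathbb ET\ge\sum_{i=1}^{\lfloor n/3\rfloor-1}\frac n{9(i+1)}\ge c\,n\log n .\qquad∎$$

*Proof of Corollary 5.* We use two published results. Ding, Lee, and Peres [15] proved that, on every connected graph and with absolute constants,
$$t_{\rm cov}\asymp|E|\,\big(\mathbb E\max_u\xi_u\big)^2,$$
where $\xi$ is a centered Gaussian vector with $\mathbb E(\xi_u-\xi_v)^2=R_{\rm eff}(u,v)$. Kahn, Linial, Nisan, and Saks [16] proved that $t_{\rm cov}\le Cn^2$ on connected regular graphs.

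Since $\mathcal R(G)=2\sqrt{d/2}\;\mathbb E\max_u\xi_u$ and $|E|=nd/2$, these results give
$$\mathcal R(G)\asymp\sqrt{t_{\rm cov}/n}\le C\sqrt n .$$
Parts (a) and (c) now follow from Theorem 4(a) and Lemma 2, as does the upper bound in (b). For the lower bound in (b), Theorem 4 gives
$$\mathbb E\operatorname{Gap}_\infty\ge\max\{\sigma\mathcal R(G)-C\log n,\ c\mu\log n\}.$$
Take a suitable convex combination of the two terms, and use $\sigma\ge\mu$. ∎

## IV. Examples

### A. The cycle

**Corollary 9.** On the cycle with $n$ nodes, let $\beta$ be a standard Brownian bridge on $[0,1]$. Then
$$d_W\Big(\frac{\operatorname{Gap}_\infty}{\sqrt n},\ \sigma\operatorname{osc}(\beta)\Big)\le\frac{C\log n}{\sqrt n},\qquad\mathbb E\operatorname{Gap}_\infty=\sigma\sqrt{\frac{\pi n}2}+O(\log n).$$
Both statements also hold for $\operatorname{Gap}(k)$ when $k\ge k_0$, and the upper bound on the mean holds for every $k$.

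*Proof.* Here $d=2$, and nodes $j$ steps apart have effective resistance $j(n-j)/n$. So $(\eta_u-\eta_0)_u$ has the law of $(\sqrt n\,\beta(u/n))_u$.

Between consecutive grid points, $\sqrt n\,\beta$ differs from its linear interpolation by a standard bridge. The expected largest deviation among these $n$ bridges is $O(\sqrt{\log n})$.

Finally, $\mathbb P(\max\beta>y)=e^{-2y^2}$ for $y\ge0$, so $\mathbb E\operatorname{osc}(\beta)=\sqrt{\pi/2}$. Apply Theorem 4(a) and Lemma 2. ∎

For unit loads, this proves the $\Theta(\sqrt n)$ conjecture of [2], with the constant $\sqrt{\pi/2}\approx1.253$. By Corollary 5(a), no regular graph has a gap of larger order.

### B. Tori, hypercubes, and expanders

Let $R_{\max}$ be the largest effective resistance between two nodes. The union bound for Gaussian variables gives
$$\mathcal R(G)\le C\sqrt{dR_{\max}\log n}.$$
Hence $\mathbb E\operatorname{Gap}_\infty=\Theta(\log n)$ whenever $dR_{\max}=O(\log n)$ and the weight law is fixed.

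On the square two-dimensional torus, $R_{\max}=O(\log n)$. On cubic tori of any fixed higher dimension, on hypercubes, and on regular expanders, $dR_{\max}=O(1)$; see, e.g., [17]. All these networks therefore have expected gap $\Theta(\log n)$. In two dimensions, this removes a factor $\sqrt{\log n}$ from the bound in [3] and gives a matching lower bound.

## V. Indivisible tokens

Consider edge arrivals with unit weights, and suppose now that tokens cannot be split. The two endpoints divide their total as evenly as possible, and a fair coin assigns the odd token. Let $\widehat x(k)$ be the load vector, driven by the same edges as $x(k)$. The following proof is the standard rounding argument; compare [3], [6].

**Theorem 10.** For every $k$,
$$\mathbb E\,|\operatorname{osc}(\widehat x(k))-\operatorname{Gap}(k)|\le2\sqrt{\log2n}.$$
Consequently, for $k\ge k_0$, we have $d_W(\operatorname{osc}(\widehat x(k)),\operatorname{osc}(\eta))\le C\log n$. For such $k$ and all sufficiently large $n$, also
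$$\mathbb E\operatorname{osc}(\widehat x(k))\asymp\sqrt{t_{\rm cov}/n}+\log n .$$

*Proof.* We can write
$$\widehat x(t)=W_{e(t)}\widehat x(t-1)+a(t)+\varepsilon(t)g_{e(t)},\qquad|\varepsilon(t)|\le1/2 .$$
Given all the edges, the $\varepsilon(t)$ are martingale differences. Fix $u$, and put $r_k=\delta_u$ and $r_{t-1}=W_{e(t)}r_t$. Then
$$\widehat x_u(k)-x_u(k)=\sum_{t=1}^k\varepsilon(t)\,\nabla_{e(t)}r_t .$$
The coefficients depend only on the edges, and the identity in (3) gives $\sum_t(\nabla_{e(t)}r_t)^2\le2$. By Hoeffding's lemma, the LMGF of this sum at any real $\lambda$ is at most $\lambda^2/4$. Hence $\mathbb E\|\widehat x(k)-x(k)\|_\infty\le\sqrt{\log2n}$. The remaining claims follow from Lemma 2 and Corollary 5. ∎

## VI. Conclusion

On every connected regular graph, the long-run gap of dynamic averaging agrees in law with the range of the Gaussian free field up to $O(\log n)$. Its mean is of order $\sqrt{t_{\rm cov}/n}+\log n$. This gives the leading constant and the limit law on the cycle, and the exact order on tori.

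We assumed bounded weights and one active edge per step. The upper bound of [2] needs only a second moment of the weights, and [3] also treats simultaneous matchings; we have not obtained sharp results in those settings. The leading constant in the logarithmic regime also remains open.

## Appendix: Proof of Lemma 1

For $\alpha>0$, let $\Pi_\alpha$ be the spectral projection of $H$ onto the eigenvalues in $(0,\alpha]$. Put $\nu_u(\alpha)=\|\Pi_\alpha\delta_u\|^2$. We first show that
$$\nu_u(\alpha)^2\le80\alpha.\tag{12}$$

Let $h=\Pi_\alpha\delta_u$ and $\nu=\nu_u(\alpha)$, and assume $\nu>0$. Then $h_u=\|h\|^2=\nu$, $h\perp\mathbf 1$, and $\langle h,Hh\rangle\le\alpha\nu$. The set $D=\{v:h_v>\nu/2\}$ contains $u$, omits some node, and has $|D|\le4/\nu$.

If $|D|\le d/2$, then $u$ has at least $d/2$ neighbors outside $D$, so $\langle h,Hh\rangle\ge\nu^2/8$.

Otherwise, take a shortest path $u=v_0,\dots,v_r$ from $u$ to the complement of $D$. The nodes $v_0,v_3,v_6,\dots$ with index at most $r-2$ have disjoint neighborhoods contained in $D$. Thus $r\le1+3|D|/d\le5|D|/d$. Cauchy–Schwarz along the path gives
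$$\langle h,Hh\rangle\ge\frac{\nu^2}{4dr}\ge\frac{\nu^2}{20|D|}.$$

In both cases, $\alpha\nu\ge\nu^2/(20|D|)\ge\nu^3/80$, which is (12). Since $\sum_u\nu_u(\gamma)\ge1$, some node has $\nu_u(\gamma)\ge1/n$. Hence $\gamma\ge1/(80n^2)$.

For $s=t/n>0$, integration by parts and (12) give
$$(P^t-J)_{uu}\le e^{-\gamma s/2}\int e^{-\alpha s/2}\,d\nu_u(\alpha)\le Ce^{-\gamma s/2}s^{-1/2}.$$
Together with $p_t\le1$, this yields $p_t^2\le Ce^{-\gamma t/n}/(1+t/n)$. Summing over $t$ gives
$$\frac1n\sum_{t\ge0}p_t^2\le C\log(2+1/\gamma)\le C\log n .\qquad∎$$
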